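\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}

\title{Small Cycles and Systoles in Projective Geometry over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic dividing $q+1$, the incidence maps between subspaces of $\F_q^n$ form a chain complex. Tessler and Tzalik proved that for $d\ge3$ the minimum support of a nonzero $d$-cycle is $[d+1]_q$. For $d\ge4$ they showed that a cycle with support below $(2-10/q)[d+1]_q$ is a multiple of the boundary of one $(d+1)$-space. We prove the sharp form of this result for every $q$ and every $d\ge3$: a cycle with support below $2[d+1]_q$ is a combination of at most two such boundaries. This answers their question. For $d\ge5$ we also describe all cycles with support at most $q^{2d-4}/9$.

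They further conjectured that the smallest homologically nontrivial $d$-cycle in $\F_q^{2d}$ has support $\prod_{i=0}^{d-1}(1+q^i)$. We prove this for all $d$ once $q$ exceeds an absolute constant, and for all $q$ when $d\le3$.
\end{abstract}

\section{Introduction}

How sparse can a nonzero vector in the kernel of an inclusion matrix be? Frankl and Pach \cite{FP} answered this for subsets of a finite set. For subspaces and real coefficients, Cho \cite{Cho98,Cho99} treated adjacent ranks, and Krotov \cite{Krotov} treated trades between arbitrary ranks. Once a minimum is known, one asks whether all sparse vectors are combinations of a few sparsest ones. For the codes spanned by subspaces in the characteristic of $\F_q$, theorems of this type were proved by Sz\H{o}nyi and Weiner \cite{SW} and by Adriaensen and Denaux \cite{AD}.

Here the coefficients lie in a field $K$ with $(q+1)1_K=0$. The map $\partial$ that sends a subspace of $\F_q^n$ to the sum of its hyperplanes then satisfies $\partial^2=0$. This complex was studied by Fisk \cite{Fisk} and by Mnukhin and Siemons \cite{MS}, and its homology lives only in degree $n/2$. Write $Z_d$ for the space of $d$-cycles, $|\alpha|$ for the support size of a chain, and $[a]_q=1+q+\dots+q^{a-1}$.

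The closest earlier work is that of Tessler and Tzalik \cite{TT}. They determined the minimum support of a nonzero $d$-cycle. For $d\ge3$ it equals $[d+1]_q$, the support of the boundary of a $(d+1)$-space. Their gap-stability theorem states that for $d\ge4$, every nonzero cycle with $|\alpha|<(2-10/q)[d+1]_q$ is a multiple of such a boundary. It has content only for $q>10$. They asked whether, for $d\ge3$, every cycle with $|\alpha|<2[d+1]_q-1$ is a combination of two boundaries. They also conjectured a formula for the \emph{systole} $\sys_d(\F_q^{2d};K)$, the least support of a $d$-cycle in $\F_q^{2d}$ that is not a boundary \cite[Conjecture~1.3]{TT}.

\subsection{Our results}

Our first theorem answers their question affirmatively, in a slightly larger range.

\begin{theorem}[Sharp gap]\label{thm:gap}
Let $q$ be any prime power, let $(q+1)1_K=0$, and let $3\le d<n$. If $0\ne\alpha\in Z_d(\F_q^n;K)$ and $|\alpha|<2[d+1]_q$, then
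\[
\alpha=c\,\partial[E]\qquad\text{or}\qquad \alpha=c\,\partial[E]+c'\,\partial[E'],
\]
where $c,c'\in K^\times$ and $E,E'$ are $(d+1)$-spaces with $\dim(E\cap E')=d$. In particular, if $|\alpha|<2[d+1]_q-2$, then $\alpha=c\,\partial[E]$.
\end{theorem}

Both thresholds are optimal. The cycle $\partial[E]-\partial[E']$ has support $2[d+1]_q-2$ if $\dim(E\cap E')=d$, and $2[d+1]_q$ if the intersection is smaller. Moreover, $\F_q^6$ contains a $3$-cycle of support $2[4]_q$ that is not a boundary at all.

In higher degrees the description continues far beyond two boundaries.

\begin{theorem}[Many boundaries]\label{thm:many}
Let $d\ge5$ and let $\alpha\in Z_d(\F_q^n;K)$ satisfy $|\alpha|\le q^{2d-4}/9$. Then $\alpha=\partial\beta$ for some $\beta$ with $|\beta|\le2|\alpha|/[d+1]_q$. If also $|\alpha|\le\frac12[d+1]_q^{3/2}$, then $|\beta|=\lceil|\alpha|/[d+1]_q\rceil$.
\end{theorem}

Our last result proves the systole conjecture for all but finitely many $q$.

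\begin{theorem}[Middle-dimensional systole]\label{thm:sys}
There is an absolute constant $q_0$ with the following property. Let $d\ge1$ and $(q+1)1_K=0$. If $q\ge q_0$ or $d\le3$, then
\[
\sys_d(\F_q^{2d};K)=\prod_{i=0}^{d-1}(1+q^i).
\]
\end{theorem}

As anticipated in \cite{TT}, the minimum is attained by the signed sum of the generators of a hyperbolic quadric, a chain that appears in the work of James \cite{James}. For the lower bound we attach to each homology class a graph on the points of the projective space. Along every edge, two links combine into a nontrivial cycle of one degree less. A sampling argument shows that a smallest cycle has the point statistics of a quadric. We then locate an approximate tangent hyperplane, and this yields the exact bound.

Several tools are borrowed. The product of cochains in Section~\ref{sec:good} is a variant of the Hall product \cite{Green}. The count with parallel planes in Lemma~\ref{lem:carrier} is modelled on Warning's proof of his second theorem \cite{Warning}. Lemma~\ref{lem:triples} is the Fourier argument familiar from linearity testing \cite{BCHKS}.

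\subsubsection*{Further directions}

We have not computed $q_0$, and the systole conjecture remains open when $d\ge4$ and $q<q_0$. We also do not know the best exponent in Theorem~\ref{thm:many}. The example at the end of Section~\ref{sec:small} shows that it is at most $2d-2$.

\paragraph{Organization of the paper.}
Section~\ref{sec:small} proves Theorems~\ref{thm:gap} and~\ref{thm:many}. Section~\ref{sec:good} constructs the graph of a homology class and proves two counting results for it. Section~\ref{sec:sys} proves Theorem~\ref{thm:sys}.

\subsection{Preliminaries}

Subspaces of dimension $1,2,3,4$ are called points, lines, planes and solids. We often identify a subspace with its set of points. The space $C_d(V)$ has basis $[U]$, where $U$ runs over the $d$-spaces of $V$. The \emph{blocks} of $\alpha=\sum a_U[U]$ are the members of its support. A cycle is \emph{nontrivial} if it is not a boundary. Equivalently, it has nonzero pairing with some cocycle. We write $\partial^*$ for the coboundary and $\delta_U$ for the cochain dual to $[U]$. Note that $q=-1$ in $K$.

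The \emph{link} of $\alpha$ at a subspace $R$ is $\alpha_R=\sum_{U\ge R}a_U[U/R]$. Links of cycles are cycles. A point is \emph{covered} if it lies in a block. If $x$ is not covered, the \emph{projection} $\pr_x\alpha=\sum a_U[(U+x)/x]$ of a cycle is a cycle in $V/x$.

We use three known results.
\begin{itemize}
\item[(F1)] $H_d(\F_q^n;K)=0$ unless $n=2d$ (\cite{MS}; see also \cite[Corollary~3.2, Theorem~3.7]{TT}).
\item[(F2)] A nonzero $d$-cycle has at least $2$ blocks if $d=1$, at least $2(q+1)$ blocks if $d=2$, and at least $[d+1]_q$ blocks if $d\ge3$ \cite[Theorem~1.1]{TT}.
\item[(F3)] Let $U_0$ be a block of a $2$-cycle. If $a$ other blocks meet $U_0$ and $b$ blocks are skew to it, then $a+(q+1)b\ge q(q+1)$ \cite[Lemma~2.3]{TT}.
\end{itemize}

\section{Small cycles}\label{sec:small}

In this section $d\ge3$, $V=\F_q^n$, and $T=[d+1]_q\ge15$. Two distinct $(d+1)$-spaces share at most one hyperplane. So a $(d+1)$-chain $\beta$ with $m$ blocks satisfies
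\begin{equation}\label{eq:m}
m(T-m+1)\le|\partial\beta|\le mT.
\end{equation}
Call a cycle \emph{elementary} if it equals $\partial\beta$ with $|\beta|\le2$. Since $3(T-2)\ge2T$, we obtain:
\begin{equation}\label{eq:elem}
\text{if $|\partial\beta|<2T$ and $|\beta|\le T-2$, then $\partial\beta$ is elementary.}
\end{equation}
To prove Theorem~\ref{thm:gap} it suffices to show that every cycle with $|\alpha|<2T$ is elementary. The condition on $E\cap E'$ is then forced by the support size.

\subsection{Chains of hyperplanes}

The following estimate plays the role of \cite[Corollary~3.13]{TT}. It gains a factor of about $2$, which we need for small $q$.

\begin{lemma}[Expansion for hyperplanes]\label{lem:exp}
Let $\dim E=r\ge3$, let $\beta\in C_{r-1}(E)$, and put $m=\min_{c\in K}|\beta-c\,\partial[E]|$. Then
\[
(q+1)|\partial\beta|\ge[r-2]_q\min\{m,[r]_q/2\}.
\]
\end{lemma}

\begin{proof}
Write $\beta=\sum b_U[U]$. For a hyperplane $U$ of $E$, let $\deg U$ be the number of blocks of $\partial\beta$ inside $U$. Then $\sum_U\deg U=(q+1)|\partial\beta|$.

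Suppose $b_U\ne b_{U'}$, and let $R$ be a hyperplane of $U\cap U'$. The coefficients of $\partial\beta$ at the spaces $F$ with $R<F<U$ add up to $qb_U+\sum_{U''>R}b_{U''}$. The corresponding sum for $U'$ is different, and the term $F=U\cap U'$ occurs in both. So $\partial\beta$ has a block $F$ inside $U$ or $U'$ with $F\cap U\cap U'=R$. Varying $R$ gives $\deg U+\deg U'\ge D$, where $D=[r-2]_q$.

Let $U$ have the least degree $\mu$. If $\mu\ge D/2$ we are done. Otherwise at least $m$ hyperplanes have a coefficient different from $b_U$, so
\[
\sum_{U'}\deg U'\ge m(D-\mu)+([r]_q-m)\mu .
\]
The right side is linear in $\mu$. It equals $mD$ at $\mu=0$ and $[r]_qD/2$ at $\mu=D/2$.
\end{proof}

\begin{proposition}[Small ambient dimension]\label{prop:base}
If $n\le d+2$, every $d$-cycle with $|\alpha|<2T$ is elementary.
\end{proposition}

\begin{proof}
By (F1), $\alpha=\partial\beta$. This settles $n\le d+1$. For $n=d+2$, choose $\beta$ of least support $m$. Since $[d]_q\ge2(q+1)+1$, Lemma~\ref{lem:exp} gives
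\[
[d]_q\min\{m,[d+2]_q/2\}\le(q+1)(2T-1)<[d]_q(T-1).
\]
As $[d+2]_q/2>T$, it follows that $m\le T-2$. Now apply \eqref{eq:elem}.
\end{proof}

\subsection{Proof of the sharp gap theorem}

Put $\gamma=2(q+1)$ if $d=3$ and $\gamma=[d]_q$ if $d\ge4$. By (F2), applied to links, every covered point lies in at least $\gamma$ blocks.

\begin{lemma}[A nonzero projection]\label{lem:proj}
Let $n\ge d+3$ and let $\alpha$ be a $d$-cycle with $0<|\alpha|<2T$. Then $\pr_x\alpha\ne0$ for some uncovered point $x$.
\end{lemma}

\begin{proof}
Suppose not, and fix a block $U_0$. Let $E>U_0$ be a $(d+1)$-space. If $E$ has an uncovered point $x$, then $\pr_x\alpha=0$ forces a second block inside $E$. So in every case $E\setminus U_0$ contains at least $q^{d-1}$ covered points. There are at least $[3]_q$ choices of $E$, so at least $[d]_q+q^{d-1}[3]_q$ points are covered.

On the other hand, fewer than $2T[d]_q/\gamma$ points are covered. For $d=3$ both numbers equal $(q^2+1)[3]_q$. For $d\ge4$ the first exceeds $[d+2]_q>2T$, while the second equals $2T$. Both cases are contradictory.
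\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We show that every cycle with $N=|\alpha|<2T$ is elementary, by induction on $n$ and then on $N$. By Proposition~\ref{prop:base} we may assume $n\ge d+3$ and $\alpha\ne0$. Take $x$ from Lemma~\ref{lem:proj}. By induction, $\pr_x\alpha$ is elementary. We choose a hyperplane $H$ as follows.

\emph{Case 1: $\pr_x\alpha=c\,\partial[X/x]$.} The $(d+2)$-space $X$ contains at least $T>N/2$ blocks. Let $H$ be a hyperplane containing $X$.

\emph{Case 2: $\pr_x\alpha=c_1\partial[X_1/x]+c_2\partial[X_2/x]$, with $X_1\ne X_2$ and $c_1c_2\ne0$.} Here $|\pr_x\alpha|\ge2T-2\ge N-1$. At most one block of $\alpha$ can therefore project outside $\supp(\pr_x\alpha)$. A single such block could not cancel, so there is none. Hence every block lies in $X_1$ or in $X_2$. Say $X_1$ contains at least $N/2$ blocks. Let $H$ be a hyperplane that contains $X_1$ but not $X_2$.

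Let $\alpha'$ be the part of $\alpha$ on the blocks not contained in $H$. Then $|\alpha'|\le N/2$, strictly so in Case~1, and in particular $|\alpha'|\le T-1=q[d]_q$. Each block of $\alpha'$ has $q^{d-1}$ points outside $H$. So at most $q^d[d]_q/\gamma<q^{d+1}$ points outside $H$ are covered. We can thus pick an uncovered point $y\notin H$, and in Case~2 we can pick it in $X_2$.

Let $\rho\colon V\to H$ be the linear projection with kernel $y$. Then $\rho\alpha$ is a cycle in $H$ with at most $N$ blocks, so it is elementary by induction. The cycle
\[
\zeta=\alpha-\rho\alpha=\alpha'-\rho\alpha'
\]
has at most $2|\alpha'|$ blocks. In Case~1 this is fewer than $N$. In Case~2 it is at most $N$, and $\zeta$ is supported in $X_2$. In both cases $\zeta$ is elementary by induction. Thus $\alpha=\partial\beta$ with $|\beta|\le4$, and \eqref{eq:elem} completes the proof.
\end{proof}

\subsection{Many boundaries}

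\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $0<|\alpha|\le q^{2d-4}/9$. We claim that $\alpha$ agrees with some $c\,\partial[E]$, $c\ne0$, on at least $3T/4$ hyperplanes of $E$. Subtracting this boundary removes at least $T/2$ from the support. Repeating gives $\alpha=\partial\beta$ with $|\beta|\le2|\alpha|/T$. If $|\alpha|\le\frac12T^{3/2}$, then $|\beta|^2\le T$, and \eqref{eq:m} gives $|\beta|=\lceil|\alpha|/T\rceil$.

Suppose the claim fails. By (F2), $q^{d-4}>9$, and so $[d-1]_q\ge16(q+1)$. Fix a block $U_0$, and let $m_i$ count the blocks that meet it in dimension $d-i$. Summing (F3) over the links at the $(d-2)$-spaces of $U_0$ gives
\begin{equation}\label{eq:m1m2}
[d-1]_qm_1+(q+1)m_2\ge q[d]_q[d-1]_q.
\end{equation}
For a $(d+1)$-space $E>U_0$, let $\alpha|_E$ be the part of $\alpha$ inside $E$, and put $t_E=|\alpha|_E|-1$. Let $b_E$ count the blocks of $\partial(\alpha|_E)$ that are not contained in $U_0$. Then
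\[
b_E\ge\frac{[d-1]_q}{8(q+1)}\,t_E .
\]
Indeed, if $t_E\le[d]_q/2$, each of the $t_E$ blocks other than $U_0$ has at least $[d]_q/2$ hyperplanes lying in no other block of $\alpha|_E$. If $t_E>[d]_q/2$, note that $\alpha|_E$ has distance at least $t_E/4$ from every multiple of $\partial[E]$. Lemma~\ref{lem:exp} then gives $b_E\ge[d-1]_qt_E/(4(q+1))-2t_E$, which suffices.

Each space $F$ counted by $b_E$ lies in a block $U\nleq E$. Then $U\cap U_0=F\cap U_0$ has dimension $d-2$, and $E=U_0+F$. A given $U$ therefore arises from at most $q+1$ pairs $(E,F)$. Since $\sum_Et_E=m_1$, we get $[d-1]_qm_1\le8(q+1)^2m_2$. Now \eqref{eq:m1m2} yields
\[
9(q+1)^2m_2\ge q[d]_q[d-1]_q\ge q^{2d-4}(q+1)^2.
\]
This contradicts $m_2<|\alpha|\le q^{2d-4}/9$.
\end{proof}

For the limiting example, take $n=d+2$ and distinct points $p,p'$. Put $\beta=\sum_{E\ni p}[E]-\sum_{E\ni p'}[E]$, with $E$ ranging over hyperplanes. The blocks of $\partial\beta$ are the $2q^{d-1}[d]_q$ spaces that contain exactly one of $p,p'$. By (F1), the only chains with this boundary are $\beta+c\,\partial[V]$. Each has at least $2q^d$ blocks, which is more than $2|\partial\beta|/T$.

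\section{The graph of a homology class}\label{sec:good}

From now on $\dim V=2d$, and $s_d=\sys_d(\F_q^{2d};K)$, with $s_0=1$.

\subsection{Products and good subspaces}

Let $X\le V$, $\varphi\in C^i(X)$ and $\psi\in C^j(V/X)$. Define $\varphi*\psi\in C^{i+j}(V)$ by
\[
(\varphi*\psi)(U)=\varphi(U\cap X)\,\psi\bigl((U+X)/X\bigr),
\]
where a cochain vanishes on subspaces of other dimensions. This product is associative along flags of subspaces. Sorting the hyperplanes of a subspace $E$ by whether they contain $E\cap X$ gives
\begin{equation}\label{eq:leibniz}
\partial^*(\varphi*\psi)=\varphi*\partial^*\psi+q^j\,(\partial^*\varphi)*\psi .
\end{equation}

Let $\alpha\in Z_d(V)$ and $\dim X=2i$. For cocycles $\varphi\in Z^i(X)$ and $\psi\in Z^{d-i}(V/X)$, define the \emph{section} $\alpha^\psi\in C_i(X)$ and the \emph{quotient} ${}^\varphi\alpha\in C_{d-i}(V/X)$ by
\[
\langle\alpha^\psi,\cdot\,\rangle=\langle\alpha,\cdot*\psi\rangle,
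\qquad
\langle{}^\varphi\alpha,\cdot\,\rangle=\langle\alpha,\varphi*\cdot\,\rangle .
\]
Both are cycles by \eqref{eq:leibniz}. Call $X$ \emph{good} if $\langle\alpha,\varphi*\psi\rangle\ne0$ for some such $\varphi$ and $\psi$. In that case $\alpha^\psi$ and ${}^\varphi\alpha$ are nontrivial.

For a point $x$ on a line $L$, put
\[
\alpha_{x,L}=\sum_{U\cap L=x}a_U[(U+L)/L].
\]
The $1$-cocycles of $L$ are spanned by the differences $\delta_p-\delta_x$, and the corresponding quotient is $\alpha_{p,L}-\alpha_{x,L}$. Call distinct points $p,x$ \emph{adjacent} if this cycle is nontrivial for $L=p+x$. A line is good exactly when it contains an adjacent pair. On each line, non-adjacency is an equivalence relation. A set with no adjacent pair is \emph{independent}. All these notions depend only on the homology class of $\alpha$.

\begin{lemma}[Basic properties]\label{lem:basic}
\leavevmode
\begin{enumerate}
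\item[(a)] If $p,x\in L$ are adjacent, then $|\alpha_{p,L}|+|\alpha_{x,L}|\ge s_{d-1}$.
\item[(b)] If $L$ is good and $p\in L$, then $L\setminus p$ contains an adjacent pair.
\item[(c)] Points adjacent for a section $\alpha^\psi$ are adjacent for $\alpha$. If $W/X$ is good for a quotient ${}^\varphi\alpha$, then $W$ is good for $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the definition of $s_{d-1}$, and (c) follows from associativity. For (b), choose a cocycle $\psi$ for which $x\mapsto\langle\alpha_{x,L},\psi\rangle$ is not constant. The values of this function add up to $\langle\alpha,(\partial^*\delta_0)*\psi\rangle=0$. If it equalled $c$ on $L\setminus p$, its value at $p$ would be $-qc=c$.
\end{proof}

\begin{lemma}[Existence]\label{lem:exist}
For $d\ge1$, a nontrivial cycle has a good line and a good subspace of codimension two.
\end{lemma}

\begin{proof}
The second assertion follows from the first by induction on $d$ and Lemma~\ref{lem:basic}(c). Fix a point $p$, and suppose that no line through $p$ is good. By (F1), $\alpha_p$ is a boundary in $V/p$. After subtracting a boundary from $\alpha$, we may thus assume $\alpha_p=0$.

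Let $G$ be the group of maps $v\mapsto v+\lambda(v)$, where $\lambda\colon V\to p$ is linear and kills $p$. The $G$-invariant chains on subspaces not containing $p$ form a subcomplex $I$. It is isomorphic to the chain complex of $V/p$, so it is exact. For a line $L\ni p$, let $G_L\le G$ be given by $\lambda(L)=0$, and let $A_L$ be the averaging operator of $G_L$. The identity lies in all $[2d-1]_q$ subgroups $G_L$. Every other element lies in $[2d-2]_q$ of them, and this number is zero in $K$. Hence $\sum_LA_L$ is the identity operator, and it suffices to show that each $A_L\alpha$ is a boundary.

If $U\cap L=0$, then $A_L[U]\in I$. If $U\cap L=x\ne p$, then $A_L[U]$ is the average of all $U'$ with $U'\cap L=x$ and $U'+L=U+L$. Denote this average by $\iota_x[(U+L)/L]$. Modulo $I$, we then have $\partial\iota_x\equiv\iota_x\partial$ and
\[
A_L\alpha\equiv\sum_{x\in L\setminus p}\iota_x\alpha_{x,L}.
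\]
Since $L$ is not good and $\alpha_{p,L}=0$, each $\alpha_{x,L}$ is a boundary. So $A_L\alpha$ is homologous to a cycle in $I$, and is therefore a boundary.
\end{proof}

\subsection{Cycles in a solid}

In this subsection $\dim V=4$ and $\beta=\sum b_L[L]$ is a $2$-cycle. For a point $p$ in a plane $\pi$, put $\sigma(p,\pi)=\sum_{p\in L\le\pi}b_L$. The cycle equation at $p$ gives
\begin{equation}\label{eq:pencil}
\sum_{\pi\ge L}\sigma(p,\pi)=-b_L\qquad(p\in L).
\end{equation}
Two points $p,x$ are non-adjacent exactly when $\sigma(p,\pi)-\sigma(x,\pi)$ is the same for all planes through them. We then call this value $c(p,x)$, and we set $c(p,p)=0$. Any three points lie in a plane. So $c(p,x)=c(p,y)+c(y,x)$ whenever all three terms are defined.

\begin{lemma}[Independent sets can be avoided]\label{lem:carrier}
Let $\cP$ be a set of points whose complement is independent.
\begin{enumerate}
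\item[(a)] $\beta$ is homologous to a cycle whose blocks are contained in $\cP$.
\item[(b)] If $\beta$ is nontrivial, then $|\cP\setminus\pi_0|\ge q^2$ for every plane $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Outside $\cP$ we can write $c(p,x)=u(p)-u(x)$. Hence $\sigma(x,\pi)=u(x)+v(\pi)$ for all $x\notin\cP$, for some function $v$. Adding $\sum_\pi v(\pi)\partial[\pi]$ to $\beta$ changes $\sigma(x,\pi)$ by $\sum_{\pi'\ni x}v(\pi')-v(\pi)$. After this change, $\sigma(x,\pi)$ is independent of $\pi$ for $x\notin\cP$. By \eqref{eq:pencil}, no block contains such an $x$.

(b) Take $\beta$ as in (a). By (F1), some block $L_0$ is not contained in $\pi_0$. For a plane $\pi\ne\pi_0$, let $S(\pi)$ be the sum of $b_L$ over the lines of $\pi$ other than $\ell=\pi\cap\pi_0$. Adding the cycle equations at the points of $\pi\setminus\pi_0$ shows that $-qS(\pi)$ is the sum of $b_L$ over the lines skew to $\ell$. So $S$ is constant on the $q$ planes through $\ell$ other than $\pi_0$.

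If $S(\pi)\ne0$ for some $\pi$, each of these $q$ planes contains a block other than $\ell$. These blocks cover $q^2$ points outside $\pi_0$. Otherwise, each of the $q+1$ planes through $L_0$ contains a second block not lying in $\pi_0$. This gives at least $q+(q+1)(q-1)\ge q^2$ points.
\end{proof}

\begin{lemma}[Exceptional planes]\label{lem:robust}
Let $q$ be large, let $0\le\theta\le1/10$, and let $\beta$ be nontrivial. Suppose that a set of points $\cP$ and a set of planes $\Pi$ satisfy the following.
\begin{enumerate}
\item[(i)] Each point outside $\cP$ lies in at most $\theta q$ planes of $\Pi$.
\item[(ii)] If distinct points $p,p'\notin\cP$ lie in distinct planes $\pi,\pi'\notin\Pi$, then there are $x\in\pi$ and $y\in\pi'$ such that none of the pairs $px,p'x,py,p'y,xy$ is adjacent.
\end{enumerate}
Then $|\cP\setminus\pi_0|\ge(1-2\theta)q^2$ for every plane $\pi_0$.
\end{lemma}

\begin{proof}
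Suppose not, and add the points of $\pi_0$ to $\cP$. We show that the complement of $\cP$ is independent, contradicting Lemma~\ref{lem:carrier}(b).

In the situation of (ii),
\[
\sigma(p,\pi)-\sigma(p',\pi)=c(p,x)+c(x,p')=c(p,y)+c(y,p')=\sigma(p,\pi')-\sigma(p',\pi').
\]
Call this common value $c'(p,p')$. By (i), it is defined for all distinct $p,p'\notin\cP$. Given three points outside $\cP$, choose $w\notin\cP$ outside their joining lines and outside all planes of $\Pi$ through those lines. This excludes at most $3\theta q^3+O(q^2)$ points, so $w$ exists. For any two $p,p'$ of the three points, $c'(p,p')=c'(p,w)-c'(p',w)$. Thus $c'$ is additive on triples, and $c'(p,p')=u(p)-u(p')$ for some function $u$.

It remains to show that $\sigma(\cdot,\pi)-u$ is constant on $\pi\setminus\cP$ for every plane $\pi$. This is clear if $\pi\notin\Pi$ or $\pi=\pi_0$. Otherwise, call a line of $\pi$ \emph{private} if it lies in no other plane of $\Pi$. For $p,p'\notin\cP$ on a private line, \eqref{eq:pencil} gives
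\[
\sigma(p,\pi)-\sigma(p',\pi)=-q\,c'(p,p')=u(p)-u(p').
\]
By (i), the private lines through any $p\in\pi\setminus\cP$ cover all but at most $\theta q^2$ points of $\pi$. Also $|\pi\setminus\cP|\ge q^2-|\cP\setminus\pi_0|>2\theta q^2$. So any two points of $\pi\setminus\cP$ are joined by private lines to a common point of $\pi\setminus\cP$.
\end{proof}

\subsection{Sampling by good subspaces}

For a real function $f$ on points, let $f(X)$ be its sum over the points of $X$. For a function $g$ on hyperplanes, let $g(W)$ be its sum over the hyperplanes containing $W$, and let $\|g\|$ be its total sum.

In dimension $n$, the point--hyperplane incidence matrix has Gram matrix $q^{n-2}I+[n-2]_qJ$. So the deviations $e(H)=f(H)-\frac{[n-1]_q}{[n]_q}f(V)$ satisfy
\begin{equation}\label{eq:var}
\sum_He(H)^2\le q^{n-2}\sum_pf(p)^2 .
\end{equation}
If $W$ has codimension two, then $\sum_{H>W}f(H)=f(V)+qf(W)$. By Cauchy--Schwarz, the function $g_f=(q+1)q^{-2}e^2$ therefore satisfies
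\begin{equation}\label{eq:radon}
\Bigl(f(W)-\frac{[n-2]_q}{[n]_q}f(V)\Bigr)^2\le g_f(W),
\qquad
\|g_f\|\le2q^{n-3}\sum_pf(p)^2 .
\end{equation}
The same estimates hold with points and hyperplanes exchanged.

\begin{proposition}[Good subspaces are hard to block]\label{prop:block}
There is an absolute constant $c_0>0$ such that the following holds for large $q$, all $d\ge1$ and every nontrivial $\alpha\in Z_d(V)$.
\begin{enumerate}
\item[(a)] If $f\ge0$ and $f(L)\ge1$ for every good line $L$, then $f(V)\ge c_0q^{2d-2}$.
\item[(b)] If $g\ge0$ and $g(W)\ge1$ for every good $W$ of codimension two, then $\|g\|\ge c_0q^{2d-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $f,g\le1$. The case $d=1$ is trivial.

Let $d=2$, and suppose in (a) that $f(V)\le cq^2$ for a small constant $c$. Let $\Pi$ consist of the planes with $f(\pi)\ge q/20$. By \eqref{eq:var}, $|\Pi|=O(cq^2)$. Let $\cP$ consist of the points that have $f(p)\ge1/20$ or lie in more than $q/10$ planes of $\Pi$. By the dual of \eqref{eq:var}, $|\cP|=O(cq^2)$.

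We check condition (ii) of Lemma~\ref{lem:robust}. Let $L=p+p'$, and choose $x\in\pi\setminus L$ and $y\in\pi'\setminus L$ uniformly at random. Each of the lines $px,p'x,py,p'y$ has expected $f$-weight at most $1/10$. The line $xy$ is uniform among the lines skew to $L$, so its expected weight is at most $f(V)/q^2\le c$. Hence for some $x,y$ all five lines have weight below $1$, and none of them is good. The lemma gives $|\cP|\ge4q^2/5$, a contradiction for small $c$.

For (b) with $d=2$, subtract a multiple of some $\partial[\pi]$ so that the coefficients of $\alpha$ add up to zero. Adding the cycle equations over a plane shows that the coefficients inside each plane add up to zero as well. The annihilators of the blocks thus form a cycle in $V^*$ with the same function $\sigma$. A line $L$ is good exactly when the matrix $(\sigma(p,\pi))_{p\in L\le\pi}$ is not of the form $u(p)+v(\pi)$. This condition is self-dual, so (b) follows from (a).

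Now fix $q$ and $K$. Let $t_d$ be the largest constant for which (a) and (b) hold in degree $d$. By Lemma~\ref{lem:exist}, $t_d>0$. Suppose that $d\ge3$ and $t_d<t_{d-1}$, and that $t_d$ is attained in (a) by $\alpha$ and $f$. Every good $W$ of codimension two carries a nontrivial section, so $f(W)\ge t_{d-1}q^{2d-4}$ by Lemma~\ref{lem:basic}(c). By \eqref{eq:radon}, $g_f(W)\ge(t_{d-1}-t_d)^2q^{4d-8}$. Applying (b) to a multiple of $g_f$ gives
\[
t_dq^{2d-2}\,(t_{d-1}-t_d)^2q^{4d-8}\le\|g_f\|\le2q^{2d-3}\,t_dq^{2d-2}.
\]
Thus $(t_{d-1}-t_d)^2\le2q^{5-2d}$. If $t_d$ is attained in (b), the dual argument with quotients by good lines gives the same inequality. Summing over $d$, we obtain $t_d\ge t_2-O(q^{-1/2})$.
\end{proof}

From here on, asymptotic statements refer to an arbitrary sequence of instances with $q\to\infty$, in which $d$ and $K$ may vary. They are therefore uniform in $d$ and $K$. ``Almost all'' means all but a proportion $o(1)$.

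\begin{proposition}[Neighbours of a large independent set]\label{prop:nbr}
Let $d\ge2$ and let $\alpha\in Z_d(V)$ be nontrivial. Let $\cZ$ be an independent set containing almost all points, and let $\cN$ be the set of points with a neighbour in $\cZ$. Then $|\cN\setminus H|\ge(1-o(1))q^{2d-2}$ for every hyperplane $H$.
\end{proposition}

\begin{proof}
Put $\cS_1=\cN\setminus H$, and let $\cS_2$ be the complement of $\cZ$. Let $\rho_1,\rho_2$ be their densities. We may assume $\rho_1\le1/q$.

Suppose $d\ge3$. Let $g_i$ be the function in \eqref{eq:radon} for the indicator of $\cS_i$, and consider
\[
g=\mathbf 1_{\{H\}}+\sum_{i:\,\cS_i\ne\varnothing}\frac{c_0q}{5|\cS_i|}\,g_i .
\]
Then $\|g\|<c_0q^{2d-2}$. By Proposition~\ref{prop:block}(b), some good $W$ of codimension two has $g(W)<1$. It follows that $W\nleq H$, and that the density of $\cS_i$ in $W$ is $\rho_i+O(\sqrt{\rho_i}\,q^{2-d})$.

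Pass to a nontrivial section on $W$ and repeat. The errors form geometric series. We reach a solid $X\nleq H$, carrying a nontrivial section, in which $\cS_1$ has density $\rho_1+O(q^{-3/2})$ and $\cS_2$ has density $o(1)$.

Let $\Pi$ be the set of planes of $X$ that miss $\cZ$. Any $m\le q-1$ planes cover at least $mq^2/2$ points, so $|\Pi|=o(q)$. Apply Lemma~\ref{lem:robust} with $\cP=\cN\cap X$ and $\theta=o(1)$. Condition (ii) holds with any $x\in\pi\cap\cZ$ and $y\in\pi'\cap\cZ$. We obtain $|\cS_1\cap X|\ge(1-o(1))q^2$, and so $\rho_1\ge(1-o(1))/q$.
\end{proof}

\section{The middle-dimensional systole}\label{sec:sys}

\subsection{Quadrics and tangent hyperplanes}

A hyperbolic quadric in $V$ has $\prod_{i=0}^{d-1}(1+q^i)$ generators, which fall into two families. Each totally singular $(d-1)$-space lies in one generator of each family. So the difference of the two families is a cycle $\alpha$.

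This cycle is nontrivial. That is clear for $d=1$. For $d\ge2$, take a hyperbolic line $L$ with a singular point $p$ and a nonsingular point $x$. Then $\alpha_{x,L}=0$, and $\alpha_{p,L}$ is the corresponding cycle of the quadric on $p^\perp/p\cong V/L$. By induction, $p$ and $x$ are adjacent. Hence
\begin{equation}\label{eq:upper}
s_d\le\prod_{i=0}^{d-1}(1+q^i).
\end{equation}
Equality holds for $d\le2$ by (F2). It holds for $d=3$ by Theorem~\ref{thm:gap}, since the product is then $2[4]_q$.

The next lemma turns approximate structure into an exact bound.

\begin{lemma}[An approximate tangent hyperplane suffices]\label{lem:star}
Let $q\ge18$, $d\ge2$, $s=s_{d-1}$ and $\alpha\in Z_d(V)$. Let $p$ be a point of a hyperplane $H$, and suppose that at most $s/8$ blocks contain $p$ without lying in $H$. Suppose also that $p$ is adjacent to a point $x_0\notin H$ with $|\alpha_{x_0}|\le s/8$. Then $|\alpha|\ge(1+q^{d-1})s$.
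\end{lemma}

\begin{proof}
For a line $L\ni p$ not contained in $H$, put $b(L)=\sum_{x\in L\setminus p}|\alpha_{x,L}|$. We claim that
\[
b(L)\ge s+\max\{0,s-|\alpha_p|\}.
\]
We may assume $b(L)<2s$. Then at least three points $x\in L\setminus p$ have $|\alpha_{x,L}|\le s/8$.

Put $L_0=p+x_0$, and identify both $V/L$ and $V/L_0$ with $H/p$. The blocks inside $H$ contribute equally to $\alpha_{p,L}$ and $\alpha_{p,L_0}$. So for each such $x$, the cycles $\alpha_{p,L}-\alpha_{x,L}$ and $\alpha_{p,L_0}-\alpha_{x_0,L_0}$ differ in at most $s/2$ entries. Their difference is a boundary by the definition of $s$. Hence $x$ is adjacent to $p$.

By Lemma~\ref{lem:basic}(b), $L\setminus p$ contains an adjacent pair, and we can choose $x$ outside this pair. Applying Lemma~\ref{lem:basic}(a) to the two disjoint pairs proves the claim.

There are $q^{2d-2}$ such lines $L$. The sums $b(L)$ involve only blocks that avoid $p$, and each block has at most $q^{d-1}$ points outside $H$. Therefore
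\[
|\alpha|-|\alpha_p|\ge q^{d-1}\bigl(s+\max\{0,s-|\alpha_p|\}\bigr),
\]
which implies the lemma.
\end{proof}

We shall find the hyperplane by counting collinear triples.

\begin{lemma}[Collinear triples]\label{lem:triples}
Let $\cS$ be a set of points of $\F_q^n$ with at most $\mu$ points in any hyperplane. Then $\cS$ contains at most $q^{2-n}|\cS|^3+q\mu|\cS|$ ordered triples of distinct collinear points.
\end{lemma}

\begin{proof}
Let $S$ be the set of nonzero vectors on the points of $\cS$. For a complex additive character $\chi$, put $\widehat S(\chi)=\sum_{v\in S}\chi(v)$. For nontrivial $\chi$ we have $\widehat S(\chi)=q|\cS\cap H|-|\cS|\le q\mu$ for some hyperplane $H$. By Parseval's identity, the number of solutions of $u+v+w=0$ in $S$ is
\[
q^{-n}\sum_\chi\widehat S(\chi)^3\le q^{-n}|S|^3+q\mu|S| .
\]
Each triple gives $q-1$ solutions, and $|S|=(q-1)|\cS|$.
\end{proof}

\subsection{Nearly minimal cycles}

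Let $d\ge2$. Call a nontrivial cycle $\alpha\in Z_d(V)$ \emph{nearly minimal} if $|\alpha|\le(1+o(1))q^{d-1}s_{d-1}$. For such a cycle put $f(x)=|\alpha_x|/s_{d-1}$. Then
\[
f(V)=[d]_q|\alpha|/s_{d-1}\le(1+o(1))q^{2d-2},
\]
and $f(p)+f(x)\ge1$ whenever $p$ and $x$ are adjacent. A point is \emph{heavy} if $f\ge1/2$ there, and \emph{light} otherwise. Let $\cP$ be the set of heavy points. The light points form an independent set.

Fix $p\in\cP$. A line $L\ni p$, or the point $L/p$ of $V/p$, is called
\begin{itemize}
\item \emph{rich} if at least half of the points of $L$ are heavy;
\item \emph{active at $p$} if $L$ contains a light point adjacent to $p$, in which case all its light points are adjacent to $p$;
\item \emph{tangent} if it is neither rich nor active at $p$.
\end{itemize}

Let $Y=X/p$ be a plane of $V/p$, and let $\psi\in Z^{d-2}(V/X)$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:carrier}(a), the section $\alpha^\psi$ is homologous to a cycle $\beta$ whose blocks lie in $\cP$. We call $z=\beta_p$ a \emph{trace} on $Y$. It is a $K$-valued function on the points of $Y$, with sum zero, supported on rich points.

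Let $y=L/p\in Y$ and let $x\in L$ be light. Since $\beta_x=0$, the sums of $z$ over two lines $\ell,\ell'$ of $Y$ through $y$ satisfy
\begin{equation}\label{eq:trace}
z(\ell)-z(\ell')=\bigl\langle\alpha_{p,L}-\alpha_{x,L},\ (\delta_{\ell/y}-\delta_{\ell'/y})*\psi\bigr\rangle .
\end{equation}
In particular, if $Y/y$ is a good line for $\alpha_{p,L}-\alpha_{x,L}$, then $Y$ carries a nonzero trace.

\begin{lemma}[Tangent points in a plane]\label{lem:plane}
Let $z$ be a trace on $Y$ with $0<m=|z|\le q$. Then $Y$ has at most $(m-1)q$ tangent points. If it has more than $m^2$ of them, then these points and $\supp(z)$ lie on one line.
\end{lemma}

\begin{proof}
Let $y\in Y$ be tangent. Then $y\notin\supp(z)$, and by \eqref{eq:trace} all lines through $y$ have the same sum. One of these lines misses $\supp(z)$, so the sum is zero. Thus, for every $a\in\supp(z)$, the line $ay$ contains a second point of $\supp(z)$. This gives the first bound. It also shows that if $\supp(z)$ lies on a line, then so does $y$.

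Suppose that $a,b,c\in\supp(z)$ are not collinear. A tangent point off $ab$ is the intersection of a secant through $a$ with a different secant through $b$. A tangent point on $ab$ is its intersection with a secant through $c$. So there are at most $(m-1)^2+(m-1)\le m^2$ tangent points.
\end{proof}

\begin{proposition}[Statistics of nearly minimal cycles]\label{prop:stats}
Let $\alpha$ be nearly minimal.
\begin{enumerate}
\item[(a)] $|\cP|=(1+o(1))q^{2d-2}$ and $\sum_x|f(x)-\mathbf 1_{\cP}(x)|=o(q^{2d-2})$.
\item[(b)] For almost all $p\in\cP$, the number of rich points of $V/p$ is $\Omega(q^{2d-4})$ and $o(q^{2d-3})$, and the number of active points is $\Omega(q^{2d-2})$.
\item[(c)] Fix $\varepsilon>0$. If $\cP'\subseteq\cP$ and $|\cP'|\ge\varepsilon|\cP|$, then a proportion $\Omega(\varepsilon^2)$ of all lines of $V$ are active at some point of $\cP'$.
\end{enumerate}
\end{proposition}

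\begin{proof}
(a) The set $\cZ=\{x:f(x)<q^{-1/2}\}$ is independent and contains almost all points. On its set of neighbours $\cN$ we have $f>1-q^{-1/2}$. By Proposition~\ref{prop:nbr}, $|\cN\setminus H|\ge(1-o(1))q^{2d-2}$ for every hyperplane $H$. Comparing with the bound on $f(V)$ gives (a). It also shows that almost all heavy points lie in $\cN$, and that every hyperplane contains $o(|\cP|)$ heavy points.

(b) By Lemma~\ref{lem:triples}, $\cP$ contains $o(q|\cP|^2)$ collinear triples. Each rich line through $p$ gives $\Omega(q^2)$ triples starting at $p$. So almost all $p\in\cP$ lie on $o(q^{2d-3})$ rich lines.

Take such a point $p$ in $\cN$, with a neighbour $x\in\cZ$. Put $L=p+x$ and $y=L/p$, and consider the nontrivial cycle $\xi=\alpha_{p,L}-\alpha_{x,L}$ of degree $d-1$. If $Y/y$ is a good line for $\xi$, then $Y$ carries a nonzero trace. A nonzero trace has at least two points in its support, so $Y\setminus y$ contains a rich point. Moreover, by Lemma~\ref{lem:plane}, $Y\setminus y$ contains at least $q/4$ rich points or at least $q^2/2$ active points.

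Let $r$ and $a$ be the numbers of rich and active points of $V/p$. Apply Proposition~\ref{prop:block}(a) to $\xi$, weighting each point $\ell/y$ according to the rich and active points of $\ell\setminus y$. This gives
\[
r\ge c_0q^{2d-4},\qquad \frac{4r}{q}+\frac{2a}{q^2}\ge c_0q^{2d-4}.
\]
Since $r=o(q^{2d-3})$, part (b) follows.

(c) By (b), there are $\Omega(\varepsilon q^{4d-4})$ pairs $(p,L)$ with $p\in\cP'$ and $L$ active at $p$. Also
\[
\sum_L|L\cap\cP|^2\le|\cP|^2+|\cP|[2d-1]_q=O(q^{4d-4}).
\]
There are $(1+o(1))q^{4d-4}$ lines, so the claim follows from Cauchy--Schwarz.
\end{proof}

\subsection{Proof of the systole theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sys}]
The case $d\le3$ was settled after \eqref{eq:upper}. Suppose that the formula fails for a sequence of pairs $(q,K)$ with $q\to\infty$. For each pair let $d\ge4$ be the least degree in which it fails. Put $k=d-1$ and $s=s_k$, so that $s=(1+q^{k-1})s_{k-1}$. By \eqref{eq:upper}, there is a nontrivial $d$-cycle $\alpha$ with
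\begin{equation}\label{eq:contra}
|\alpha|<(1+q^k)s .
\end{equation}
This cycle is nearly minimal, and $f(V)<[k+1]_q(1+q^k)=[2k+1]_q+q^k$.

An \emph{incidence} of a chain is a pair $(U,a)$ consisting of a block and a point on it. By Proposition~\ref{prop:stats}(a), almost all incidences of $\alpha$ have a heavy point. Hence, among the pairs consisting of a block and a line inside it, almost all have a rich line. We can therefore fix $p\in\cP$ such that
\begin{itemize}
\item $p$ satisfies the conclusions of Proposition~\ref{prop:stats}(b);
\item $|\alpha_p|=(1+o(1))s$;
\item almost all incidences $(U,a)$ of $\alpha_p$ have $a$ rich.
\end{itemize}
Put $M=V/p$, a space of dimension $2k+1$. Let $\cA$ and $\cT$ be its sets of rich and tangent points. Write $|\cA|=\lambda q^{2k-2}$ and $|\cT|=\tau q^{2k-1}$. Then $\lambda=\Omega(1)$ and $\lambda=o(q)$.

\medskip
\noindent\emph{Step 1: there are many tangent points.}
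An active line $L$ has $f(L\setminus p)\ge1$ by Lemma~\ref{lem:basic}(a),(b). A rich line has $f(L\setminus p)\ge(q-1)/4$. Summing over the lines through $p$ gives
\[
[2k+1]_q+q^k>f(V)\ge[2k+1]_q-|\cT|-|\cA|+\frac{q-1}{4}|\cA| .
\]
Since $q^k=O(|\cA|)$, we get $\tau\ge\lambda/5$ for large $q$.

\medskip
\noindent\emph{Step 2: many tangent points lie in one hyperplane.}
The average of $f(L\setminus p)$ over the lines through $p$ is at most $2$. So almost all of these lines contain a point $x$ with $f(x)\le q^{-1/2}$. Call $y=L/p$ \emph{suitable} if it is active and $L$ contains such a point $x$. A proportion $\Omega(1)$ of the points of $M$ are suitable. For suitable $y$, the cycle
\[
\xi_y=\alpha_{p,L}-\alpha_{x,L}\in Z_k(M/y)
\]
is nontrivial and has at most $(1+o(1))s$ blocks. It is therefore nearly minimal. By Proposition~\ref{prop:stats}(c), a proportion $\Omega(1)$ of its lines are good. Consequently, a proportion $\Omega(1)$ of all planes of $M$ carry a nonzero trace.

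A random plane of $M$ contains on average $(1+o(1))\lambda$ rich points and $(1+o(1))\tau q$ tangent points. The number of points of any fixed set in a random plane has variance at most its mean, because distinct points are negatively correlated. By the inequalities of Markov and Chebyshev, a proportion $\Omega(1)$ of all planes carry a nonzero trace, have $O(\lambda)$ rich points, and have at least $\tau q/2$ tangent points.

Since $\lambda=o(q)$ and $\lambda^2=o(\tau q)$, Lemma~\ref{lem:plane} shows that the tangent points of each such plane are collinear. Thus $\tau\le3$, and both $\lambda$ and $\tau$ are $\Theta(1)$. The space $M$ has $(1+o(1))q^{6k-6}$ planes, and each line lies in $[2k-1]_q$ of them. So $\Omega(q^{4k-4})$ lines contain $\Omega(q)$ tangent points each, and $\cT$ has $\Omega(q^{4k-1})$ collinear triples. By Lemma~\ref{lem:triples}, some hyperplane $H$ of $M$ contains $\Omega(q^{2k-1})$ tangent points.

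Call a plane of $M$ \emph{regular} if it has at most $q^{1/3}$ rich points and more than $q^{2/3}$ tangent points in $H$. Almost all planes are regular, again by Markov and Chebyshev. By Lemma~\ref{lem:plane}, every trace on a regular plane is supported in $H$.

\medskip
\noindent\emph{Step 3: almost all blocks of $\alpha_p$ lie in $H$.}
For a fixed $a\in M$, the line $ay$ contains a rich point other than $a$ for only a proportion $O(1/q)$ of the points $y$. So almost all points $y\in M$ have the following properties.
\begin{enumerate}
\item[(i)] The point $y$ lies neither in $H$ nor in $\cA$.
\item[(ii)] Almost all planes through $y$ are regular.
\item[(iii)] For almost all incidences $(U,a)$ of $\alpha_p$, the point $a$ is the only rich point on the line $ay$.
\end{enumerate}
Fix a suitable $y=L/p$ with these properties, with its point $x\in L$, and put $\xi=\xi_y$.

We claim that for almost all heavy points $\ell/y$ of $\xi$, the point $\ell\cap H$ is rich. Otherwise, along a subsequence, the exceptions form a fixed positive proportion of the heavy points of $\xi$. By Proposition~\ref{prop:stats}(c), a positive proportion of the lines $Y/y$ are then active, for $\xi$, at some exception. The heavy points of $\xi$ have density $O(1/q)$, so almost all lines $Y/y$ have more than $q/2$ light points.

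Together with (ii), this lets us choose a regular plane $Y$ such that $Y/y$ has more than $q/2$ light points and is active at an exception $\ell/y$. As $Y$ has at most $q^{1/3}$ rich points, one of these light points $\ell'/y$ has $\ell'\cap\cA=\varnothing$. The points $\ell/y$ and $\ell'/y$ are adjacent for $\xi$. By \eqref{eq:trace}, some trace $z$ on $Y$ satisfies $z(\ell)\ne z(\ell')=0$. So $\ell$ meets $\supp(z)\subseteq\cA\cap H$. This contradicts the choice of $\ell$ and proves the claim.

We have $|\xi|\ge s$, $|\alpha_p|=(1+o(1))s$ and $|\alpha_{x,L}|=o(s)$. Hence projection from $y$ matches almost all blocks of $\alpha_p$ bijectively with almost all blocks of $\xi$. Apply Proposition~\ref{prop:stats}(a) to $\xi$ and use the claim. It follows that for almost all incidences $(U,a)$ of $\alpha_p$, the line $ay$ meets $H$ in a rich point. By (iii), this point is almost always $a$ itself. A block not contained in $H$ has more than half of its points outside $H$. So only $o(s)$ blocks of $\alpha_p$ are not contained in $H$.

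\medskip
Finally, apply Lemma~\ref{lem:star} to the point $p$, the preimage of $H$ in $V$, and $x_0=x$. It gives $|\alpha|\ge(1+q^k)s$ for large $q$, contradicting \eqref{eq:contra}.
\end{proof}

\end{document}
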